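# Shear viscosity and nonlocal conductivity in the lowest Landau level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the nonlocal conductivity $\sigma_{yy}(k_y,k_z)$ of the time-dependent Ginzburg-Landau equation in the lowest Landau level limit without expanding in the interaction. It equals the expression of Blum and Moore plus a viscous term. This term vanishes at $k_y=0$ and is otherwise strictly positive at every temperature. The coefficient $S_{yyyy}$ of $k_y^2$ is $-\sigma_0\ell^2/4$ in the Gaussian regime, where $\sigma_0$ is the uniform conductivity and $\ell$ the magnetic length. We prove that at low temperature its average over in-plane directions exceeds $+\sigma_0\ell^2/5$. With the recent computer-assisted certificate for the triangular lattice as input, we also show that $S_{yyyy}/\sigma_0$ grows without bound on cooling and that $\sigma_{yy}(k_y,0)/\sigma_0\to2/(k_y\ell)^2$. The results hold for films and bulk samples and assume no long-range order.

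---

Moving vortices drag their neighbours, so an electric field at one point of a vortex liquid drives currents at other points. The conductivity is called nonlocal when the range of this effect is well above the vortex spacing. Multiterminal measurements on twinned YBCO have been interpreted in this way [1].

The hydrodynamic description [2,3] of such measurements keeps two terms of the expansion

$$\sigma_{\mu\nu}(\mathbf k)=\sigma_{\mu\nu}(\mathbf 0)+S_{\mu\alpha\beta\nu}k_\alpha k_\beta+\cdots .\tag{1}$$

It needs the tilt and shear viscosities, $S_{yzzy}$ and $S_{yyyy}$, to be positive. The resistivity then has range $\sqrt{S/\sigma}$. At Gaussian order, however, the time-dependent Ginzburg-Landau (TDGL) equation makes both negative [4,5].

Blum and Moore [6] argued that the Gaussian wave-vector dependence persists throughout the lowest Landau level (LLL) regime. Their formula for $\sigma_{yy}$ at $k_x=0$ is

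$$\sigma_{\rm BM}=\sigma_0\,e^{-\nu}\sum_{m\ge1}\frac{m\,\nu^{m-1}}{(m-1)!\,(m+\kappa)^2},\qquad \nu=\frac{k_y^2\ell^2}{2},\quad\kappa=\frac{k_z^2\ell_c^2}{2}.\tag{2}$$

Here $\ell^2=\hbar/e^*B$, $\ell_c^2=\ell^2m_{ab}/m_c$, and $\sigma_0=e^*\langle|\psi|^2\rangle/\hbar\Gamma B$ is the flux-flow conductivity, normalized as in Ref. [7]. Equation (2) gives $S_{yyyy}=-\sigma_0\ell^2/4$ at all temperatures.

The same authors later derived $\sigma_0$ to all orders of perturbation theory [7]. They found that it relies on cancellations between diagrams, and that at low orders these cancellations fail for $\mathbf k\ne0$, which lets viscous effects enter. Mou *et al.* [4] predicted on phenomenological grounds that $S_{yyyy}$ changes sign on cooling, and obtained $\sigma\propto k^{-2}$ for a perfect lattice without noise. Ikeda [8] developed a vortex hydrodynamics from the TDGL equation. Wortis and Huse [9] observed the sign change in simulations of films; Ref. [10] reviews the question. We know of no derivation of the sign change from the fluctuating TDGL equation.

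We establish four results in the LLL limit. Low temperature means $\alpha<0$ and small

$$\epsilon=\frac{b\,k_BT}{\alpha^2\ell^2\xi_c}.$$

Here $\alpha$ is the LLL energy, $b$ is the quartic coupling, and $\xi_c=\hbar/(2m_c|\alpha|)^{1/2}$. In a film, $\xi_c$ is replaced by the thickness.

**(i)** At every temperature, $\sigma_{yy}=\sigma_{\rm BM}+\sigma_v$, with $\sigma_v$ given by Eq. (12). It vanishes for $k_y=0$. For $k_y\neq0$ and $b>0$ it is strictly positive, even at infinite volume, and

$$\frac{1-e^{-\nu}}{\nu}<\frac{\sigma_{yy}(k_y,0)}{\sigma_0}\le\frac1\nu .\tag{3}$$

The left side is Eq. (2) at $k_z=0$.

**(ii)** Let $\bar S$ be the mean of $S_{yyyy}$ over four orientations of the $y$ axis, $45^\circ$ apart. In an isotropic liquid $\bar S=S_{yyyy}$. For all sufficiently small $\epsilon$,

$$\bar S>\sigma_0\ell^2/5 .\tag{4}$$

**(iii)** For small $\epsilon$ and every orientation, with a constant $c>0$,

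$$\frac{S_{yyyy}}{\sigma_0\ell^2}\ge\frac c\epsilon\ \ \text{(bulk)},\qquad \frac{S_{yyyy}}{\sigma_0\ell^2}\ge\frac{c}{\epsilon\ln(1/\epsilon)}\ \ \text{(film)}.\tag{5}$$

**(iv)** The upper bound in (3) is the low-temperature limit:

$$\lim_{\epsilon\to0}\frac{\sigma_{yy}(k_y,0)}{\sigma_0}=\frac{2}{k_y^2\ell^2}.\tag{6}$$

This holds for $0<|k_y|\ell<1.97$, and for all larger $|k_y|$ outside a discrete set.

Results (iii) and (iv) rest on inequality (29), which comes from a computer-assisted proof in recent preprints. Results (i) and (ii) do not use it.

We work in units with $\hbar=e^*=\Gamma=k_B=\ell=2m_c=1$. Let $\hat N$ be the Landau level index, $\omega$ the cyclotron frequency, and $P_m$ the projector on level $m$, with $P=P_0$. The TDGL equation is

$$\partial_t\Psi=-\frac{\delta F}{\delta\Psi^*}+\eta,\qquad F=\int\Big[\Psi^*(\omega\hat N-\partial_z^2+\alpha)\Psi+\frac b2|\Psi|^4\Big],\tag{7}$$

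where $\langle\eta^*\eta\rangle=2T\delta(\mathbf r-\mathbf r')\delta(t-t')$.

The sample is a periodic cell of volume $V=AL_z$, with $L_z\ge1$. Its cross section is a unit cell of the triangular vortex lattice, enlarged by an integer factor and oriented arbitrarily. In a film $L_z=1$ and nothing depends on $z$. In large cells, magnetic translation symmetry removes any average that carries a net wave vector $2\mathbf k\neq0$.

The LLL limit is taken level by level, as in the power counting of Ref. [6]. We keep levels $0,\dots,M$, let $\omega\to\infty$ at fixed $\alpha,b,T$, and then let $M\to\infty$. The volume goes to infinity next, along any convergent subsequence. Only then do we take $k_y$ or $\epsilon$ to zero. We define $S_{yyyy}=\liminf_{k\to0}[\sigma_{yy}(k,0)-\sigma_0]/k^2$, so the expansion (1) need not be assumed.

For fluctuating fields we write

$$\|Y\|_p^p=V^{-1}\Big\langle\int|Y|^p\Big\rangle,\qquad (Y,Y')=V^{-1}\,{\rm Re}\Big\langle\int Y^*Y'\Big\rangle .$$

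The gradient of a real functional is $\nabla f=2\,\delta f/\delta\Psi^*$. The generator $L=\frac T2\Delta-\frac12\nabla F\cdot\nabla$ of (7) is self-adjoint in equilibrium. Green-Kubo integrals therefore obey the standard variational principle [11]

$$\mathcal G[J]\equiv\int_0^\infty\!dt\,\langle J(t)J(0)\rangle_c=\langle J(-L)^{-1}J\rangle_c=\sup_f\frac{2\langle Jf\rangle_c^2}{TV\|\nabla f\|_2^2}.\tag{8}$$

Put $\phi=\sqrt2\cos(k_yy+k_zz)/k_y$. The Kubo formula for the superconducting contribution becomes

$$\sigma_{yy}=\frac{\mathcal G[J]}{TV},\qquad J=\int J_y\,\partial_y\phi=\int\Psi^*\,i\omega[\hat N,\phi]\,\Psi .\tag{9}$$

For $k_y=0$ we use $\phi=\sqrt2\,y\cos k_zz$, or $\phi=y$ if $k_z$ also vanishes. Only matrix elements between different levels enter, and these are well defined in a periodic cell.

The factor $\omega$ in $J$ can cancel the denominator of an adjacent higher-level propagator. This is why diagrams discarded in Ref. [6] survive. We account for all of them by an exact change of observable.

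Set $D=\omega\hat N-\partial_z^2+1$ and write $F=\int\Psi^*D\Psi+U$. Let $\hat K$ solve $D\hat K+\hat KD=i\omega[\hat N,\phi]$. Between levels $m,m'$ and $z$ momenta $p,p'$,

$$\hat K_{mp,m'p'}=\frac{i\omega(m-m')\,\phi_{mp,m'p'}}{\omega(m+m')+p^2+p'^2+2}.\tag{10}$$

This operator is bounded uniformly in $\omega$ and has no blocks with $m=m'$. Hence $f_1=\int\Psi^*\hat K\Psi$ satisfies $\Delta f_1=0$ and $-Lf_1=J+r$, where $r=\hat K\Psi\cdot\nabla U$. Substituting for $J$ in (8) gives

$$\mathcal G[J]=2TV\|\hat K\Psi\|_2^2-2\langle f_1r\rangle_c+\mathcal G[r].\tag{11}$$

Three facts control the limit $\omega\to\infty$ in a fixed cell.

First, $U$ is bounded below, and Jensen's inequality bounds the partition function from below. The equilibrium measure is thus at most an $\omega$-independent constant times the Gaussian measure of $D$. So $(1-P)\Psi\to0$ in every $\|\cdot\|_p$, and the law of $P\Psi$ converges in total variation to that of the equilibrium LLL field $\psi$.

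Second, drive $\Psi$ and $\psi$ by the same noise, with $\psi$ obeying the LLL projection of (7). Monotonicity of the map $\Psi\mapsto|\Psi|^2\Psi$ gives

$$\frac{d}{dt}\int|P\Psi-\psi|^2\le C\int|P\Psi-\psi|^2+C\int\big|\,|\Psi|^2\Psi-|P\Psi|^2P\Psi\,\big|^2 .$$

The last term tends to zero in mean, so correlation functions converge at each fixed time.

Third, the local potential in $U$ is a convex function plus a bounded one. The Brascamp-Lieb and Holley-Stroock inequalities [12] then give $-L$ a spectral gap independent of $\omega$ and $M$. We may therefore pass to the limit under time integrals.

Now $f_1\to0$, which removes the middle term of (11). By (10), $\hat K\Psi$ can be replaced by $i\sum_{m\ge1}\frac{m}{m+\kappa}P_m\phi\psi$. Write $\rho=|\psi|^2$ and $n=\|\psi\|_2^2$, so that $\sigma_0=n$ in our units. The Landau level form factors give $\|P_m\phi\psi\|_2^2=ne^{-\nu}\nu^m/(m!\,k_y^2)$. The first term of (11) thus becomes exactly $TV\sigma_{\rm BM}$. At fixed $k_z$ the last term survives, and we obtain

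$$\sigma_{yy}=\sigma_{\rm BM}+\sigma_v,\qquad\sigma_v=\frac{\mathcal G[R]}{TV},\qquad R=2b\,{\rm Re}\int\rho\,\psi^*\,i(1-P)\phi\psi ,\tag{12}$$

with $\mathcal G$ evaluated in the LLL dynamics.

If $k_z\to\infty$ together with $\omega$, both $r$ and $R$ tend to zero by the Riemann-Lebesgue lemma. The error in (12) therefore vanishes uniformly in $k_z$, including on the scale $1/\ell_c$.

At $k_y=0$ we have $(1-P)y\psi\propto a^\dagger\psi$, where $a^\dagger$ raises the level. The product $\psi\,a^\dagger\psi$ lies in the first excited level for twice the charge. It is orthogonal to $\psi^2$ in each plane, so $R=0$. The dependence $\sigma_0(1+\kappa)^{-2}$ proposed in Ref. [6] is thus correct at every coupling.

For $k_y\ne0$, the unprojected part of $R$ is the real part of an imaginary quantity and drops out. What remains is

$$R=X\cdot\nabla\,\frac b2\int\rho^2,\qquad X=-iP\phi\psi .\tag{13}$$

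The field $X$ shears the guiding centres. Hence $R$ is the work done against the shear stress, and $\sigma_v$ is a viscous term.

To see that $R\not\equiv0$, note that in one plane $\int\rho^2=\langle\psi\otimes\psi|\Pi_0|\psi\otimes\psi\rangle/4\pi$. Here $\Pi_0$ projects on zero relative angular momentum and has trace $A/\pi$. Thus $R$ is the form of $ib[O,\Pi_0]/8\pi$, where

$$O=\frac{2\sqrt2}{k_y}e^{-\nu/2}\cos(k_yY_++k_zz)\cos k_yY_-$$

and $Y_\pm=(Y_1\pm Y_2)/2$ are guiding-centre coordinates. In the relative ground state $Y_-$ is Gaussian with variance $1/4$. So $\cos k_yY_-$ has variance $\frac12(1-e^{-\nu/2})^2$, and for large $A$

$${\rm Tr}\,|[O,\Pi_0]|^2=\frac{2A}{\pi}\gamma(\nu),\qquad\gamma(\nu)=\frac{e^{-\nu}(1-e^{-\nu/2})^2}{\nu}>0 .$$

For $\alpha>0$, Wick's theorem gives the leading perturbative term

$$\sigma_v\simeq\frac{b^2\gamma(\nu)}{8\pi^3T}\int_0^\infty\!dt\int dz\,\cos(k_zz)\left[T\!\int\frac{dp}{2\pi}\frac{e^{ipz-(\alpha+p^2)t}}{\alpha+p^2}\right]^4 .\tag{14}$$

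Its $c$-axis length is $\xi_c$ rather than $\ell_c$. For films, where second-order diagrams were examined in Ref. [7], the corresponding term is $\frac14\sigma_0(bn/\alpha)^2\gamma(\nu)$.

To go beyond perturbation theory we need bounds on $\psi$ that do not depend on the volume. We claim that for bounded $T$

$$\|\psi\|_p\le C_p,\qquad\text{and}\qquad\|\rho\|_p\le\frac{32|\alpha|}{13\,b}+o(1)\quad\text{as }p\to\infty,\ pT\to0 .\tag{15}$$

Both follow from a substitute for the maximum principle.

Let $\varphi$ be an LLL function. In the symmetric gauge about a point where $|\varphi|=a>0$, it is a phase times $ae^{-r^2/4}\Phi$, with $\Phi$ analytic and $\Phi(0)=1$. For every $t_0>0$,

$$|\Phi|^2\,{\rm Re}\,\Phi\ge3t_0^2\,{\rm Re}\,\Phi-2t_0^3-(|\Phi|^3-8t_0^3)_+ .$$

For ${\rm Re}\,\Phi\ge0$ this follows from the tangent to $t^3$ at $t_0$. For ${\rm Re}\,\Phi<0$ it follows from $|{\rm Re}\,\Phi|\le|\Phi|$ and $t^3-3t_0^2t-2t_0^3=(t-2t_0)(t+t_0)^2$.

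On the circle of radius $r$, choose $t_0=\max(1,\lambda/2)$ with $\lambda=e^{r^2/4}$. The mean of $\Phi$ on this circle is 1, and

$$\int_1^2 2\lambda^{-5}d\lambda+\int_2^\infty2\lambda^{-5}\,\frac{3\lambda^2-\lambda^3}{4}\,d\lambda=\frac{13}{32}.$$

The kernel of $P$ at the chosen point is $e^{-r^2/4}/2\pi$, whose integral is 2. At that point we therefore have

$${\rm Re}\,\varphi^*P(|\varphi|^2\varphi)\ge\frac{13}{32}a^4-\frac a{2\pi}\int d^2r\,e^{-r^2/4}\big(|\varphi|^3-a^3\big)_+ .$$

Multiply by $a^{p-2}$ and integrate over the point. Since $t^{p-1}(1-t^3)\le3/p$ on $[0,1]$,

$${\rm Re}\int|\varphi|^{p-2}\varphi^*P(|\varphi|^2\varphi)\ge\Big(\frac{13}{32}-\frac6p\Big)\int|\varphi|^{p+2}.\tag{16}$$

Next we subtract the linear solution, a standard device for stochastic field equations [13]. Let $\xi$ be the stationary solution of $\partial_t\xi=\partial_z^2\xi-\xi+P\eta$. It is Gaussian, so $\zeta\equiv\|\xi\|_{p+2}\le C\sqrt{pT}$. The difference $\varphi=\psi-\xi$ obeys

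$$\partial_t\varphi=\partial_z^2\varphi-\alpha\varphi-bP|\varphi|^2\varphi+\big[(1-\alpha)\xi-bP(|\psi|^2\psi-|\varphi|^2\varphi)\big].$$

Multiply by $|\varphi|^{p-2}\varphi^*$, take the real part, and average over space, noise and a long time. The time derivative drops out and the $\partial_z^2$ term is nonpositive. Let $u$ be the norm $\|\varphi\|_{p+2}$ with this time average included. As $P$ has norm at most 2 on every $L^p$, Eq. (16) and Hölder's inequality give

$$b\Big(\frac{13}{32}-\frac6p\Big)u^3\le|\alpha|u+C\zeta(1+u^2+\zeta^2),$$

with $C$ independent of $p$ and $V$. Taking $p\ge16$ proves (15).

We can now show that $\sigma_v$ stays positive at infinite volume. An operator on symmetric two-particle states is determined by its expectation values in product states. Since $[O,\Pi_0]\ne0$, there is a smooth, rapidly decaying LLL wave packet $e$ with $R[e]\ne0$. Let $e_{\mathbf s}$ be its periodized magnetic translate by $\mathbf s$, and let $\partial_{\mathbf s}$ differentiate a functional in the direction $e_{\mathbf s}$. In (8) take

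$$f=\int d\mathbf s\;R[e_{\mathbf s}]\;e^{F/T}\partial_{\mathbf s}^4\,e^{-F/T}.$$

Because $R$ is quartic, four integrations by parts give $\langle Rf\rangle_c=24\int d\mathbf s\,R[e_{\mathbf s}]^2$. In a large cell $R[e_{\mathbf s}]$ approaches a nonzero sinusoid in $\mathbf s$, so this is at least $cV$.

The integrand of $f$ is a polynomial in $\partial_{\mathbf s}^jF$, $j\le4$. Each of these is a polynomial in $\psi$ and $\psi^*$ integrated against weights localized near $\mathbf s$. Hölder's inequality and (15) then give $\|\nabla f\|_2\le C$. Hence $\sigma_v$ has a positive lower bound independent of $V$.

From now on $k_z=0$ and $k=k_y>0$. Define the unitary guiding-centre operators $\tau_{\mathbf q}$ by $Pe^{i\mathbf q\cdot\mathbf r}P=e^{-q^2/4}\tau_{\mathbf q}$. They satisfy [14]

$$\tau_{\mathbf q\pm\mathbf k}=e^{\pm ikq_x/2}\tau_{\pm\mathbf k}\tau_{\mathbf q}.$$

Then $X=-e^{-\nu/2}\Xi/(\sqrt2k)$, where $\Xi=i(\tau_{\mathbf k}+\tau_{-\mathbf k})\psi$ and $\|\Xi\|_2^2=2n$. The flow of $X$ is unitary and commutes with $\partial_z^2$, so it preserves the Gaussian measure. Integration by parts in (13) gives $\langle Rf\rangle=TV(X,\nabla f)$. Equations (8) and (12) become

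$$\frac{\sigma_{yy}(k,0)}{\sigma_0}=\frac{1-e^{-\nu}+\Theta e^{-\nu}}{\nu},\qquad\Theta=\sup_f\frac{(\Xi,\nabla f)^2}{\|\Xi\|_2^2\,\|\nabla f\|_2^2}.\tag{17}$$

Schwarz's inequality gives $\Theta\le1$, which completes the proof of (i).

Lower bounds on $\Theta$ come from quartic trial functionals. In each plane let $c_{\mathbf q}=A^{-1}\int\psi^*\tau_{\mathbf q}\psi$. Define the guiding-centre structure factor $\mu$ and, for smooth compactly supported $H$, an operator $W[H]$:

$$\mu=\sum_{\mathbf q}\langle|c_{\mathbf q}|^2\rangle\,\delta_{\mathbf q},\qquad W[H]=\sum_{\mathbf q}H(\mathbf q)\,c_{-\mathbf q}\tau_{\mathbf q}=Pw_HP .\tag{18}$$

The field $w_H$ is $\rho$ passed through the Fourier multiplier $He^{q^2/2}$. Its kernel is integrable, so (15) bounds all its moments. Also $\|w_H\|_2^2=\int|H|^2e^{q^2/2}d\mu$.

For a real, even, smooth, compactly supported $h$, set

$$f_h=\frac A2\int dz\sum_{\mathbf q}h(\mathbf q+\mathbf k/2)\,{\rm Re}\,(c_{-\mathbf q}c_{\mathbf q+\mathbf k}).$$

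Differentiation gives

$$\nabla f_h=\sum_\pm\tau_{\pm\mathbf k}W[H_\pm]\psi,\qquad H_\pm(\mathbf q)=h(\mathbf q\pm\mathbf k/2)\,e^{\pm ikq_x/2}.\tag{19}$$

Cross terms between the two signs carry wave vector $2\mathbf k$ and average to zero. Therefore

$$(\Xi,\nabla f_h)=\int\big[h(\mathbf q+\tfrac{\mathbf k}2)-h(\mathbf q-\tfrac{\mathbf k}2)\big]\sin\frac{kq_x}2\,d\mu=\frac{k^2}{2}\int q_x\frac{\partial h}{\partial q_y}\,d\mu+O(k^4),$$

and $\|\nabla f_h\|_2^2=2\|W[h]\psi\|_2^2+O(k)$. By (15) the errors are uniform in $V$. Expanding (17), we find at every temperature

$$\frac{S_{yyyy}}{\sigma_0}\ge-\frac14+\frac{\big(\int q_x\,\partial h/\partial q_y\,d\mu\big)^2}{8n\,\|W[h]\psi\|_2^2}.\tag{20}$$

The right side involves only equal-time averages.

We now turn to low temperatures. The Abrikosov ratio of a plane is $\beta[\psi]=A^{-1}\int\rho^2/c_0^2$. Its minimum $\beta_*$ on our cell lies between 1 and the triangular value $\beta_A=1.159595\ldots$. We rescale $\psi$, $z$ and $t$ so that $\alpha=-1$, $b=1/\beta_*$ and $T=\beta_*\epsilon$. Up to a constant, $F=\int|\partial_z\psi|^2+\mathcal U$, where

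$$\mathcal U=\frac A2\int dz\,\Big[(c_0-1)^2+c_0^2\,\frac{\beta[\psi]-\beta_*}{\beta_*}\Big]\ge0 .$$

Let $Z(g)$ be the partition function with $\mathcal U$ replaced by $g\,\mathcal U$. Let $Z_G(m)$ be the Gaussian one with $\mathcal U$ replaced by $m\int\rho$. Jensen's inequality gives $\langle\mathcal U\rangle/2T\le\ln[Z(1/2)/Z(1)]$.

For $T\le1$ we have $\mathcal U/2T\ge\int\rho-CV$, so $Z(1/2)\le e^{CV}Z_G(T)$. Shifting $\psi$ by a $z$-independent minimizer and using Jensen's inequality again gives $Z(1)\ge e^{-CV}Z_G(1)$. Finally,

$$\frac{Z_G(T)}{Z_G(1)}=\prod_p\Big(\frac{p^2+1}{p^2+T}\Big)^{A/2\pi}\le\Big(\frac{e^{L_z}}T\Big)^{A/2\pi}.$$

Combining these estimates,

$$\langle\mathcal U\rangle/V\le C\epsilon',\qquad\epsilon'=\epsilon\,[1+L_z^{-1}\ln(1/\epsilon)].\tag{21}$$

In particular $n\to1$, and the thermal ratio $\beta=\|\rho\|_2^2/n^2$ is below $1.1596$ for small $\epsilon$.

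For the denominator of (20), Hölder's inequality gives

$$\|W[H]\psi\|_2^2\le\|w_H\psi\|_2^2\le\|w_H\|_2^{2-2\theta}\,\|w_H\|_4^{2\theta}\,\|\rho\|_{2/\theta}.$$

Take $\theta=\sqrt\epsilon$, apply (15), and use $\|w_H\|_2^{2-2\theta}\le\epsilon^{-\theta}(\|w_H\|_2^2+\epsilon)$. The result, uniform in $V$, is

$$\|W[H]\psi\|_2^2\le[\rho_*+o(1)]\Big(\int|H|^2e^{q^2/2}d\mu+\epsilon\Big),\qquad\rho_*=\frac{32}{13}\beta_A<2.855 .\tag{22}$$

The remaining ingredient for (ii) is the Fourier self-duality of the guiding-centre structure factor [15]; Ref. [16], Sec. 4.3, proves it for periodic cells. It implies

$$E(1/t)=t\,E(t),\qquad E(t)=\int e^{-tq^2/2}d\mu .\tag{23}$$

Put $s=q^2$ and $d\mu_1=n^{-2}e^{-s/2}d\mu-\delta_0$. This measure is positive because $\langle c_0^2\rangle\ge n^2$. Let $m_j=\int s^jd\mu_1$. By (23), $e^{x/2}E(e^x)$ is even in $x$. Setting its first and third derivatives to zero at $x=0$, and using $E(1)=\beta n^2$, we get

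$$m_0=\beta-1,\qquad m_1=\beta,\qquad m_3=9m_2-12m_1 .$$

With $d=s-15/2$, the unknown moments $m_2$ and $m_3$ drop out of the combination

$$\mathcal M\equiv\int d^2\,(s+6)\,d\mu_1=291.75\,\beta-337.5\le0.8133 .\tag{24}$$

So the density fluctuations are confined to a narrow ring, whatever the vortex arrangement.

We choose a trial function that vanishes on this ring with nonzero slope:

$$h=\frac{q_xq_y}{s}\,g(s)\,e^{-s/2},\qquad g=\frac{s\,(s-15/2)}{s+6}.$$

It may be cut off smoothly at large $s$ with uniformly small error, since (24) bounds $m_3$. Averaging over the four orientations replaces $q_x^2$ by $s/2$ and $q_x^2q_y^2$ by $s^2/8$. Equations (20) and (22), with Schwarz's inequality for this average, give

$$\frac{\bar S}{\sigma_0}+\frac14\ge[1-o(1)]\frac{\big(\int G\,d\mu_1\big)^2}{16\rho_*\int g^2d\mu_1+o(1)},\tag{25}$$

where

$$G=(sg)'-\frac{sg}2=-\frac{s^2}2+\frac{35s}4-54+\frac{243}{s+6}+\frac{486}{(s+6)^2}.$$

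Since $s^2/(s+6)^3\le2/81$,

$$\int g^2d\mu_1\le\frac{2\mathcal M}{81}<0.0201 .\tag{26}$$

To bound $G$ from below, replace its last term by the tangent at $s=15/2$ and rewrite the other terms exactly:

$$G\ge\frac{25}6-\frac{155}{324}\,d-d^2\Big[\frac12-\frac{4}{3(s+6)}\Big]\ge\frac{25}6-\frac{155}{324}\,d-\frac3{64}\,d^2(s+6).$$

It follows that

$$\int G\,d\mu_1\ge\frac{25}6(\beta-1)+\frac{155}{324}\,(6.5\beta-7.5)-\frac{3\mathcal M}{64}>0.644 .\tag{27}$$

The middle expression decreases with $\beta$, so it suffices to evaluate it at $\beta=1.1596$. Inserting (26) and (27) in (25),

$$\liminf_{\epsilon\to0}\frac{\bar S}{\sigma_0}\ge\frac{0.644^2}{16\times2.855\times0.0201}-\frac14>\frac15 .\tag{28}$$

This proves (ii).

For (iii) and (iv) we need the width of the ring to tend to zero. Let $Q=(4\pi/\sqrt3)^{1/2}$ be the length of the shortest reciprocal vectors of the triangular lattice. We use the following input. There is a constant $a_0>0$ such that, for every periodic cell and every LLL function,

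$$c_0^2\,(\beta[\psi]-\beta_A)\ge a_0\sum_{\mathbf q\ne0}|c_{\mathbf q}|^2e^{-2q^2/Q^2}\,{\rm dist}\big(q^2/Q^2,\{1,2,3,\dots\}\big)^2 .\tag{29}$$

This is a weakened form of Theorem 4.1 and Proposition 4.3 of Cheng [16]. They take as their hypothesis estimates from the computer-assisted Gaussian certificate of Ref. [17], which we have not rechecked. The bound $\beta[\psi]\ge\beta_A$ was also derived from that certificate by Di Fratta and Slastikov [18].

Consider any sequence of systems with $\epsilon\to0$. By (23), $E(t)\le E(1)/t$ for $t\le1$. We can thus pass to a subsequence on which $\mu$, and each $E(t)$, converges; call the limit measure $\mu_0$. By (21) and (29), $\mu_0$ has unit mass at the origin and otherwise lives on the circles $q^2=jQ^2$, $j=1,2,\dots$.

The function $\vartheta(\zeta)=\int e^{i\zeta q^2/2}d\mu_0$ then has period $\sqrt3$ and polynomially bounded Fourier coefficients. It satisfies $\vartheta(-1/\zeta)=-i\zeta\,\vartheta(\zeta)$. By Hecke's theorem [19], such functions form a one-dimensional space. Hence $\mu_0$ has the radial distribution of the triangular reciprocal lattice. We call the circles in its support shells. The first shell has mass 6.

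This radial information is enough to fix the action of $W[H]$. Suppose $H$ vanishes at the origin and on all shells but the first. Suppose also that its sum over the vertices of every regular hexagon inscribed in the first shell has the same value $\Sigma$. We claim that

$$\|W[H]\psi-\Sigma\psi\|_2\to0,\qquad\text{and hence}\qquad\int H\,d\mu\to\Sigma .\tag{30}$$

To prove this, first take any $H$ whose support has diameter $Q'<Q$. Multiplying out the $\tau$'s gives $W[H]^\dagger W[H]=PvP$, where the field $v$ has three properties. It contains only wave vectors up to $Q'$. Its mean is $\int|H|^2d\mu$. It is bilinear in $\rho$ with a rapidly decaying kernel, so $\|v\|_2\le C$ by (15).

By (21) and (29), the part of $\rho$ with wave vectors up to $Q'$ tends to 1 in $\|\cdot\|_2$. Therefore

$$\|W[H]\psi\|_2^2=V^{-1}\Big\langle\int v\rho\Big\rangle\to\int|H|^2d\mu_0 .\tag{31}$$

Define the seminorm $\mathcal N(H,\Sigma)=\limsup\|W[H]\psi-\Sigma\psi\|_2$. For $H$ supported in any fixed disk, (31) and a partition of unity give $\mathcal N(H,0)^2\le C\int|H|^2d\mu_0$. So $\mathcal N$ extends continuously to $L^2(\mu_0)$ on that disk.

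Let $I$ be an open $60^\circ$ arc of the first shell. Its chord has length $Q$, so its indicator $1_I$ is a limit of functions covered by (31). Thus

$$\mathcal N(1_I,1)^2=\mu_0(I)-2\mu_0(I)+1=1-\mu_0(I).$$

No such arc can have mass above 1. Six consecutive arcs whose endpoints are not atoms have total mass 6. Each of them therefore has mass 1, and $\mathcal N(1_I,1)=0$.

Subtracting this relation for two overlapping arcs shows that the indicator of a short arc and that of its rotation by $60^\circ$ differ by an element of zero seminorm. Only countably many endpoints are excluded. Approximating $H$ by step functions, we may therefore fold all six sectors onto $I$. This replaces $H$ by $\Sigma1_I$ and proves (30). The sequence was arbitrary, so the convergence is uniform in the cell.

For (iii), take $h=q_xq_y(q^2-Q^2)\chi(q)$. Here the smooth radial cutoff $\chi$ equals 1 near $Q$ and is supported in $\frac12<q^2/Q^2<\frac32$. Equations (21), (22) and (29) give $\|W[h]\psi\|_2^2\le C\epsilon'$.

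On the first shell $q_x\,\partial h/\partial q_y=2q_x^2q_y^2$, and its sum over any hexagon is $\frac32Q^4$. By (30), the numerator in (20) tends to $\frac94Q^8$. Hence $S_{yyyy}/\sigma_0\ge c/\epsilon'$, which is (5).

For (iv) we construct $h$ so that $\nabla f_h$ approaches $\Xi$. Call a point $\mathbf q$ of the first shell *bad* if $\sin(kq_x/2)=0$, or if $\mathbf q+\mathbf k$ or $\mathbf q-\mathbf k$ lies on a shell or at the origin. There are finitely many bad points. Suppose that every inscribed hexagon has a vertex that is not bad.

By compactness there is then a smooth even $\chi\ge0$ that is positive at some vertex of every hexagon and is supported in thin neighbourhoods of closed arcs free of bad points. Set

$$h_0(\mathbf q)=\frac{\chi(\mathbf q)\sin(kq_x/2)}{\sum_{\mathbf q'}\chi(\mathbf q')\sin^2(kq'_x/2)},\qquad h(\mathbf q)=h_0(\mathbf q-\mathbf k/2)+h_0(-\mathbf q-\mathbf k/2).$$

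The sum runs over the inscribed hexagon with one vertex in the direction of $\mathbf q$.

On the shells and at the origin $h_0(-\mathbf q-\mathbf k)=0$, so there $H_+=h_0e^{ikq_x/2}$. Since $h_0$ is odd, every hexagon sum of $H_+$ equals $i$. The same holds for $H_-(\mathbf q)=H_+(-\mathbf q)$. Equations (19) and (30) give $\|\nabla f_h-\Xi\|_2\to0$. Hence $\Theta\to1$ in (17), which is (6).

It remains to check the supposition. Every hexagon has a vertex at an angle between $30^\circ$ and $60^\circ$ from $\mathbf k$. Let $k<(\sqrt3-1)Q=1.971\ldots$. At that vertex $0<|kq_x|/2<\pi$ and $0<|\mathbf q\pm\mathbf k|<\sqrt3Q$, the radius of the second shell. Also $|\mathbf q\pm\mathbf k|\ne Q$, because the cosine of the angle exceeds $k/2Q$. So this vertex is not bad.

For larger $k$, hold the hexagon fixed and vary $\mathbf k$. The vectors $\mathbf k$ that make a vertex $\mathbf q$ bad form a locally finite family of lines parallel to $\mathbf q$ and circles centred at $\pm\mathbf q$. The families for two adjacent vertices have no curve in common, so they meet in a discrete set. This completes the proof of (iv).

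These arguments leave out vector-potential fluctuations, disorder and corrections in $1/\omega$. They also do not say how small $\epsilon$ must be in (ii) and (iii), or whether the liquid freezes first. If it does, those bounds describe the solid, where the viscosity is expected to be infinite. What they exclude is a liquid that persists into the flux-flow regime with negative $S_{yyyy}$. Result (i) and the bound (20) hold at every temperature, and so throughout the liquid.

To summarize, the Blum-Moore formula (2) is exact in the LLL limit at $k_y=0$ and is a strict lower bound for every $k_y\ne0$. The missing term is the Green-Kubo integral (12) of the vortex shear stress, and on cooling it reverses the sign of $\bar S$. Given (29), it carries $\sigma_{yy}(k_y,0)$ from the lower bound in (3) to the upper one, and the hydrodynamic length $\sqrt{S_{yyyy}/\sigma_0}$ of a bulk sample grows at least as fast as $\ell\epsilon^{-1/2}$. Clean samples should thus respond nearly locally to in-plane fields that vary only along the $c$ axis, but over a long range to fields that shear the vortices within the $ab$ plane.

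**References**

1. H. Safar *et al.*, Phys. Rev. Lett. **72**, 1272 (1994).
2. D. A. Huse and S. N. Majumdar, Phys. Rev. Lett. **71**, 2473 (1993).
3. M. C. Marchetti and D. R. Nelson, Phys. Rev. B **42**, 9938 (1990).
4. C.-Y. Mou, R. Wortis, A. T. Dorsey and D. A. Huse, Phys. Rev. B **51**, 6575 (1995).
5. T. Blum and M. A. Moore, *Failure of hydrodynamics within the vortex liquid phase*, arXiv:cond-mat/9412077.
6. T. Blum and M. A. Moore, *Nonlocal conductivity in the vortex-liquid regime*, arXiv:cond-mat/9512121.
7. T. Blum and M. A. Moore, *Perturbative studies of the conductivity in the vortex-liquid regime*, arXiv:cond-mat/9704132.
8. R. Ikeda, *Hydrodynamics and nonlocal conductivities in vortex states of type II superconductors*, arXiv:cond-mat/9507106.
9. R. Wortis and D. A. Huse, Phys. Rev. B **54**, 12413 (1996).
10. S. J. Phillipson, M. A. Moore and T. Blum, *A study of nonlocal conductivity in high-temperature superconductors*, arXiv:cond-mat/9710078.
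11. H. Spohn, *Large Scale Dynamics of Interacting Particles* (Springer, 1991).
12. H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976); R. Holley and D. Stroock, J. Stat. Phys. **46**, 1159 (1987).
13. G. Da Prato and A. Debussche, Ann. Probab. **31**, 1900 (2003).
14. S. M. Girvin, A. H. MacDonald and P. M. Platzman, Phys. Rev. B **33**, 2481 (1986).
15. F. D. M. Haldane, arXiv:1112.0990.
16. Q. Cheng, *The Abrikosov ratio in the lowest Landau level: sharp values, rigidity, and stability*, arXiv:2612.12459.
17. OpenAI, *An atomic certificate for triangular-lattice universal optimality*, preprint (2026), github.com/openai/math.
18. G. Di Fratta and V. V. Slastikov, arXiv:2611.17543.
19. E. Hecke, Math. Ann. **112**, 664 (1936); B. C. Berndt and M. I. Knopp, *Hecke's Theory of Modular Forms and Dirichlet Series* (World Scientific, 2008).
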